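\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Sg}{S\Gamma}
\newcommand{\rrel}{\mathrel{\mathcal{R}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Bounded group distortion in special inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kambites and Szak\'acs proved that a quasi-countable $E$-unitary special inverse monoid has uniformly bounded group distortion if and only if it is $F$-inverse. We show that the $E$-unitary hypothesis can be deleted. The reason is a rigidity phenomenon: if the natural map to the maximal group image coarsely embeds each Sch\"utzenberger graph of a special inverse monoid, then it embeds each of them. We also characterise locally bounded and recursively bounded distortion in special inverse monoids, show that neither is equivalent to uniformly bounded distortion, and answer three questions of Kambites and Szak\'acs in the negative.
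\end{abstract}

\maketitle

\section{Introduction}

An inverse monoid is \emph{special} if it can be presented by relations of the form $w=1$. These monoids came to prominence when Ivanov, Margolis and Meakin \cite{IMM} connected them with the word problem for one-relation monoids. Much has since been learned about their word problems, subgroups and right units; see for example \cite{Gray, GK, DG}. Many of the results need the monoid to be \emph{$E$-unitary}, so that the natural map $\sigma$ to the maximal group image $G$ embeds every Sch\"utzenberger graph in the Cayley graph of $G$. This property can fail even for very short presentations, and it is often hard to verify.

Coarse geometry suggests a different comparison with $G$. Work motivated by uniform Roe algebras \cite{LM, CMSz} equips every quasi-countable inverse semigroup with a metric which is unique up to coarse equivalence, so one can ask whether $\sigma$ embeds the Sch\"utzenberger graphs \emph{coarsely}. Kambites and Szak\'acs \cite{KS} say that the \emph{group distortion} is \emph{locally bounded} if it does, and \emph{uniformly bounded} if the same control functions serve for all the graphs. For general inverse monoids these conditions are independent of being $E$-unitary. Every finite inverse monoid satisfies both, whereas \cite[Theorem 4.6]{KS} gives an $E$-unitary one-relator special inverse monoid which satisfies neither.

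Our starting point is \cite[Theorem 4.9]{KS}, which states that a quasi-countable, \emph{$E$-unitary}, special inverse monoid has uniformly bounded group distortion if and only if it is $F$-inverse. (The $F$-inverse property in special inverse monoids has since been studied further by Dolinka and Kudryavtseva \cite{DK}.) The informal summary in the introduction of \cite{KS} omits the $E$-unitary hypothesis, but the proof depends on it: it guarantees that two Sch\"utzenberger graphs do not collapse when they are folded together. Our main result is that the hypothesis is nevertheless redundant. \emph{A quasi-countable special inverse monoid has uniformly bounded group distortion if and only if it is $F$-inverse} (Theorem~\ref{thm:main}).

This follows from a stronger statement, which we prove in Section~\ref{sec:Eunitary} after fixing notation in Section~\ref{sec:prelim}. \emph{A special inverse monoid is $E$-unitary as soon as, in each Sch\"utzenberger graph separately, the fibres of $\sigma$ have bounded diameter} (Theorem~\ref{thm:rigid}). In particular locally bounded distortion already forces the monoid to be $E$-unitary. The method also gives an algebraic criterion: a special inverse monoid is $E$-unitary if and only if its right units form a cancellative monoid and no element of $\sigma^{-1}(1)$ generates a free inverse monoid of rank one. The proof builds on Stephen's theory \cite{S90}, on the idea of covering a Sch\"utzenberger graph by copies of the graph of the identity, as in the block decomposition of Gray and Kambites \cite{GK}, and on the folding argument of \cite[Proposition 4.8]{KS}.

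In Section~\ref{sec:Finverse} we deduce the main theorem, together with an order-theoretic characterisation of locally bounded distortion. In view of Section~\ref{sec:Eunitary} one might expect locally bounded distortion to imply the $F$-inverse property as well. We give a one-relator example to show that it does not.

Section~\ref{sec:recursive} treats the effective form of the main theorem. For finitely presented special inverse monoids whose group image has decidable word problem, we show that the distortion is recursively bounded if and only if the monoid is effectively $F$-inverse. We then construct such a monoid which is $F$-inverse but not effectively so, even though its own word problem is decidable. This answers \cite[Question 5.12]{KS}, and a second construction answers \cite[Questions 5.10 and 5.11]{KS}. Throughout, the numbering of results in \cite{KS} is that of the arXiv version.

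\section{Special Inverse Monoids and Their Graphs}\label{sec:prelim}

We refer to \cite{Law} for the basic theory of inverse monoids. Throughout, $S$ is an inverse monoid with natural partial order $\leq$, and $\sigma\colon S\to G$ is the natural map onto its maximal group image. Thus $\sigma(s)=\sigma(t)$ if and only if $es=et$ for some idempotent $e$. Green's relation $\mathcal R$ is the left congruence given by $ss^{-1}=tt^{-1}$, and comparable $\mathcal R$-related elements are equal. The monoid is \emph{$E$-unitary} if $\sigma$ is injective on every $\mathcal R$-class, or equivalently if $\sigma^{-1}(1)$ consists of idempotents. It is \emph{$F$-inverse} if each $\sigma$-class has a greatest element, and in that case it is $E$-unitary. We take $0\in\N$.

The $\mathcal R$-class of $1$ is the monoid $R_1$ of \emph{right units}. It is right cancellative. If $r,r'\in R_1$ and $r'r^{-1}=1$, then $r=r'r^{-1}r\leq r'$, and so $r=r'$.

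Call a subset $T\subseteq S$ \emph{finitely dominated} if there is a finite set $F\subseteq S$ such that each element of $T$ lies below an element of $F$. Suppose that $S$ is \emph{quasi-countable}, that is, generated by a countable set together with the idempotents. By \cite{CMSz}, $S$ has a \emph{proper length function} $l_S$, which defines a \emph{standard metric} by $d_S(s,t)=l_S(s^{-1}t)$ for $s\rrel t$. All we need from the definition (see \cite[Definition 2.2]{KS}) is that $l_S$ is bounded on a set exactly when the set is finitely dominated. In particular, balls in $G$ are finite. For finitely generated $S$ we use the word metrics, which are the path metrics of the Sch\"utzenberger graphs and of the Cayley graph of $G$.

\begin{Def}[bounded distortion {\cite[Definition 4.1]{KS}}]\label{def:distortion}
A quasi-countable inverse monoid $S$ has \emph{locally bounded group distortion} if each $\mathcal R$-class $Q$ admits a function $\phi\colon[0,\infty)\to[0,\infty)$ with $d_S(s,t)\leq\phi(d_G(\sigma(s),\sigma(t)))$ for all $s,t\in Q$. The distortion is \emph{uniformly bounded} if $\phi$ can be chosen independently of $Q$.
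\end{Def}

By \cite[Proposition 4.4]{KS}, these conditions are equivalent to an inequality $l_S(s)\leq \phi(l_G(\sigma(s)))$ on each $\mathcal D$-class and on the whole of $S$, respectively. Since balls in $G$ are finite, that result can be restated as follows.

\begin{Lem}\label{lem:dominated}
A quasi-countable inverse monoid has uniformly bounded group distortion if and only if every $\sigma$-class is finitely dominated. It has locally bounded group distortion if and only if every intersection of a $\sigma$-class with a $\mathcal D$-class is finitely dominated.
\end{Lem}

From now on $S=\Inv\langle X\mid w_i=1\ (i\in I)\rangle$ is special, where $X$ and $I$ are arbitrary sets. Letters are elements of $X\cup X^{-1}$, and we often let a word stand for the element it represents. The monoid $R_1$ is generated by the prefixes of the relators; see the proof of \cite[Proposition 4.2]{IMM}, or \cite[Section 2]{GK}. Its image $P=\sigma(R_1)$ is the \emph{prefix monoid}.

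By a \emph{graph} we mean a deterministic $X$-graph: edges are labelled by letters, they come in inverse pairs, and at most one edge with a given label leaves each vertex. Subgraphs are closed under inverting edges, and morphisms preserve labels. A morphism with connected domain is determined by the image of one vertex, and a morphism which is injective on vertices is an embedding.

A graph $Y$ is \emph{closed} if every relator labels a closed path at every vertex. The letters then act on the vertices as partial bijections satisfying the defining relations, so $S$ acts as well. We write $y\cdot s$ for this action; morphisms commute with it. Unions, intersections, connected components and morphic images of closed subgraphs are closed. The Cayley graph $\Gamma(G)$ is closed. So is the \emph{Sch\"utzenberger graph} $\Sg(s)$, the connected graph on the $\mathcal R$-class of $s$ with an edge $v\xrightarrow{x}vx$ whenever $vx\rrel v$. A word $u$ labels a path from $ss^{-1}$ to $s$ in $\Sg(s)$ if and only if $u\geq s$ \cite{S90}. If $S$ is $E$-unitary, then $\sigma$ identifies $\Sg(w)$ with the least closed subgraph of $\Gamma(G)$ containing the path labelled $w$ from $1$ \cite[Lemma 2.3]{KS}. The next lemma is also standard; compare \cite[Section 2]{GK}.

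\begin{Lem}\label{lem:universal}
If $y\cdot s$ is defined in a closed graph $Y$, then $v\mapsto y\cdot v$ is a morphism $\Sg(s)\to Y$.
\end{Lem}
\begin{proof}
If $v\rrel s$ then $v$ and $s$ act with the same domain, so $y\cdot v$ is defined. For an edge $v\xrightarrow{x}vx$ we have $y\cdot(vx)=(y\cdot v)\cdot x$.
\end{proof}

In particular, each vertex $y$ of a closed graph gives a morphism $r\mapsto y\cdot r$ defined on $\Sg(1)$. We call its image the \emph{cone} $C_y$. It is connected, and it is the least closed subgraph containing $y$. A morphism $f$ of closed graphs maps $C_y$ onto $C_{f(y)}$.

We shall build closed graphs in two ways. Both work because the presentation is special, so that adding to a graph cannot spoil the closure condition at an existing vertex.
\begin{itemize}
\item \emph{Bridging.} Let $u$ and $v$ be vertices of disjoint closed graphs, and let $x$ be a letter such that $u\cdot x$ and $v\cdot x^{-1}$ are undefined. Joining the graphs by an edge $u\xrightarrow{x}v$ gives a closed graph.
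\item \emph{Gluing.} Let $\Delta$ be embedded in closed graphs $Y_1$ and $Y_2$. Suppose that any letter which can be read at a vertex of $\Delta$ in both $Y_1$ and $Y_2$ can be read there in $\Delta$. Identifying the two copies of $\Delta$ in the disjoint union then gives a closed graph $Y_1\cup_\Delta Y_2$, in which $Y_1\cap Y_2=\Delta$.
\end{itemize}
The hypothesis for gluing holds whenever $Y_1$ and $Y_2$ are closed subgraphs of one graph and $\Delta$ is a union of components of their intersection.

\section{Distortion and the $E$-unitary property}\label{sec:Eunitary}

In this section we show that a very weak bound on distortion forces a special inverse monoid to be $E$-unitary. We phrase the bound so that no countability assumption is needed.

\begin{Def}[bounded fibres]
We say that $S$ has \emph{bounded fibres} if for each $\mathcal R$-class $Q$ there is a finite set $F\subseteq S$ such that $t\in sF$ whenever $s,t\in Q$ and $\sigma(s)=\sigma(t)$.
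\end{Def}

If $s\rrel t$, then $t=sf$ is equivalent to $s^{-1}t\leq f$. So a quasi-countable $S$ has bounded fibres exactly when, in each $\mathcal R$-class, there is a bound on the distance between $\sigma$-related elements. This is the inequality of Definition~\ref{def:distortion} restricted to pairs with $d_G(\sigma(s),\sigma(t))=0$.

\begin{Thm}\label{thm:rigid}
For any special inverse monoid $S$, the following are equivalent:
\begin{enumerate}
\item $S$ is $E$-unitary;
\item $S$ has bounded fibres;
\item $R_1$ is cancellative, and no element of $\sigma^{-1}(1)$ generates a free inverse monoid of rank one.
\end{enumerate}
\end{Thm}

We first isolate two configurations which, together with non-cancellativity of $R_1$, account for every failure of the $E$-unitary property. Afterwards we show that each of (2) and (3) excludes them.

Call a closed graph \emph{compact} if it is connected and its vertices are covered by finitely many cones. Call a closed graph \emph{admissible} if it has a morphism to $\Gamma(G)$ and, for every vertex $y$, the map $r\mapsto y\cdot r$ is injective on $R_1$. Every cone of an admissible graph is thus a copy of $\Sg(1)$. We shall use repeatedly the immediate fact that \emph{a closed graph with a morphism to an admissible graph is admissible}.

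\begin{Def}[obstruction]
An \emph{obstruction} consists of an admissible graph $Y$, a compact subgraph $A$ of $Y$, and either
\begin{itemize}
\item[(a)] an edge of $Y$ which is not in $A$ but has both ends in $A$; or
\item[(b)] a cone $C$ of $Y$ such that $A\cap C$ has more than one component.
\end{itemize}
\end{Def}

Type (a) should be compared with Stephen's observation \cite[Lemma 3.5]{S93} that, in the $E$-unitary case, Sch\"utzenberger graphs are induced subgraphs of $\Gamma(G)$.

\begin{Lem}\label{lem:injective}
Suppose there is no obstruction. Then every morphism $f\colon Y\to Y'$ of admissible graphs with $Y$ connected is injective.
\end{Lem}
\begin{proof}
Since $Y'$ is admissible and $f(y\cdot r)=f(y)\cdot r$, the map $f$ is injective on each cone. Take any path in $Y$, with vertices $y_0,\dots,y_n$ and edges $e_1,\dots,e_n$. Define compact subgraphs by $A_0=C_{y_0}$ and $A_i=A_{i-1}\cup\{e_i^{\pm1}\}\cup C_{y_i}$. As $Y$ is connected, it is enough to prove by induction that $f$ is injective on each $A_i$.

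Assume that $f$ is injective on $A=A_{i-1}$, and put $C=C_{y_i}$, $A'=f(A)$ and $C'=f(C)$. Then $A'$ is compact and $C'$ is a cone. Let $\alpha\colon A'\to A$ and $\gamma\colon C'\to C$ be the inverses of the restrictions of $f$. Every vertex of $A_i$ lies in $A$ or $C$, so there is nothing to prove if $A'$ and $C'$ are disjoint.

Otherwise $A'\cup C'$ is compact. It contains both ends of $f(e_i)$, so it contains $f(e_i)$, there being no obstruction of type (a). If $f(e_i)$ lies in $A'$, then $\alpha(f(e_i))$ has the same label and initial vertex as $e_i$. Hence it equals $e_i$, and $y_i\in A\cap C$. If $f(e_i)$ lies in $C'$, then $\gamma(f(e_i))$ has the same label and terminal vertex as $e_i$, and so $y_{i-1}\in A\cap C$. In both cases $\alpha$ and $\gamma$ agree at a vertex of $A'\cap C'$.

There is no obstruction of type (b), so $A'\cap C'$ is connected, and $\alpha$ and $\gamma$ agree on all of it. Now if $a\in A$ and $c\in C$ satisfy $f(a)=f(c)$, then $a=\alpha(f(a))=\gamma(f(c))=c$.
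\end{proof}

The gluing step in the next proof is adapted from \cite[Proposition 4.8]{KS}, with Lemma~\ref{lem:injective} taking over the role of the $E$-unitary hypothesis.

\begin{Prop}\label{prop:noobstruction}
If $R_1$ is cancellative and there is no obstruction, then $S$ is $E$-unitary.
\end{Prop}
\begin{proof}
We claim that every word labels a path in some admissible graph. Left cancellativity of $R_1$ says that $\Sg(1)$ is admissible. This deals with the empty word, and with any letter $x$ for which $x$ or $x^{-1}$ is a right unit. For any other letter $x$, we may bridge two copies of $\Sg(1)$ by an $x$-edge between their vertices $1$. The result is admissible, since each cone lies in one of the copies, and the copies can be mapped to $\Gamma(G)$ by $r\mapsto\sigma(r)$ and $r\mapsto\sigma(xr)$.

Next suppose that $u_1$ labels a path ending at $y_1$ in an admissible graph $Y_1$, and $u_2$ labels a path starting at $y_2$ in an admissible graph $Y_2$. The product $Y_1\times Y_2$, on which letters act coordinatewise, is closed. Let $\Delta$ be its component containing $(y_1,y_2)$. It projects to $Y_1$, so it is admissible, and by Lemma~\ref{lem:injective} both projections $\Delta\to Y_j$ are embeddings. By the definition of the product we may glue to form $Y_1\cup_\Delta Y_2$, in which $u_1u_2$ labels a path. Each cone of this graph is a cone of $Y_1$ or of $Y_2$. Moreover, after translating in $G$, there are morphisms $Y_j\to\Gamma(G)$ with $y_j\mapsto 1$, and these agree on the connected graph $\Delta$. Hence $Y_1\cup_\Delta Y_2$ is admissible, and the claim follows by induction on length.

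By the claim and Lemma~\ref{lem:universal}, every Sch\"utzenberger graph maps to an admissible graph, and so is admissible. Now let $s\rrel t$ with $\sigma(s)=\sigma(t)$, and choose an idempotent $e$ with $es=et$. Since $\mathcal R$ is a left congruence, $v\mapsto ev$ is a morphism $\Sg(s)\to\Sg(es)$. It is injective by Lemma~\ref{lem:injective}, so $s=t$.
\end{proof}

We turn to the consequences of having bounded fibres.

\begin{Lem}\label{lem:cancel}
If $S$ has bounded fibres, then $R_1$ is cancellative.
\end{Lem}
\begin{proof}
Suppose that $ar=ar'$ with $a,r,r'\in R_1$. Put $c=ra$ and $c'=r'a$, so that $\sigma(c)=\sigma(c')$ and $cc'=c^2$. Let $F$ be the finite set associated with the $\mathcal R$-class $R_1$. For each $n\geq1$ there is $f_n\in F$ with $c^nf_n=c'c^{n-1}$. Choosing $m<n$ with $f_m=f_n$, we obtain
\[
c'c^{n-1}=c^{n-m}(c^mf_m)=c^{n-m}c'c^{m-1}=c^n .
\]
Right cancellation gives $c'=c$, and then $r'=r$.
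\end{proof}

\begin{Lem}\label{lem:compact}
Suppose that $S$ has bounded fibres, that $Z$ is a compact graph, and that $\pi\colon Z\to\Gamma(G)$ is a morphism. Then there is a finite prefix-closed set $W$ of words such that, whenever $\pi(z)=\pi(z')$, some word in $W$ labels a path from $z$ to $z'$.
\end{Lem}
\begin{proof}
Let the cones at $z_0,\dots,z_k$ cover the vertices of $Z$, and let $u$ label a path which starts at $z_0$ and visits every $z_i$. The image of the morphism $\Sg(u)\to Z$, $v\mapsto z_0\cdot v$, is closed and contains this path, so it contains every vertex. Let $F$ be the finite set associated with the $\mathcal R$-class of $u$.

Suppose $\pi(z)=\pi(z')$, and write $z=z_0\cdot v$ and $z'=z_0\cdot v'$ with $v,v'$ in this $\mathcal R$-class. Since $\pi(z_0\cdot v)=\pi(z_0)\sigma(v)$, we have $\sigma(v)=\sigma(v')$. Hence $v'=vf$ for some $f\in F$, and $z'=z\cdot f$. So we may choose a word for each element of $F$ and let $W$ consist of the prefixes of these words.
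\end{proof}

\begin{Prop}\label{prop:fibres}
If $S$ has bounded fibres and $R_1$ is infinite, then there is no obstruction.
\end{Prop}
\begin{proof}
Consider first an obstruction of type (a), with edge $u\xrightarrow{x}v$. As $Y$ is deterministic, $u\cdot x$ and $v\cdot x^{-1}$ are undefined in $A$. Bridge two copies $A^0,A^1$ of $A$ by an edge $u^0\xrightarrow{x}v^1$. The resulting graph $Z$ is compact. It maps to $Y$, and hence to $\Gamma(G)$, in such a way that the two copies $a^0,a^1$ of each vertex $a$ have the same image. Take $W$ as in Lemma~\ref{lem:compact}. Every path from $a^0$ to $a^1$ visits $u^0$, so $a^0=u^0\cdot p^{-1}$ for some $p\in W$. Thus $A$ has finitely many vertices. This is absurd, because $A$ contains a copy of $\Sg(1)$.

Now consider an obstruction of type (b). Let $\Delta$ be one component of $A\cap C$ and let $\Delta'$ be the union of the others. Glue disjoint copies of $A$ and $C$ along $\Delta$ alone. This gives a compact graph $Z=A\cup_\Delta C$ which maps to $Y$, and hence to $\Gamma(G)$. Again take $W$ as in Lemma~\ref{lem:compact}.

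Identify $C$ with $\Sg(1)$, so that $\Delta$ and $\Delta'$ are disjoint closed subgraphs of $\Sg(1)$. Choose a vertex $c\in R_1$ of $\Delta'$. Since $\Delta'$ is closed it contains $cR_1$, and in particular it contains $c^n$ for every $n\geq1$. So $c^n$ has two copies in $Z$ with the same image in $Y$, one in $C$ and one outside $C$. Some word in $W$ labels a path from the first to the second. This path must visit $\Delta$, and it stays in $C$ until it first does so. Hence there is $p_n\in W$ such that $c^np_n$ is a right unit lying in $\Delta$. Choosing $m<n$ with $p_m=p_n$, we find that
\[
c^np_n=c^{n-m}(c^mp_m)\in cR_1 .
\]
Thus $c^np_n$ lies in both $\Delta$ and $\Delta'$, a contradiction.
\end{proof}

Iterating the same two constructions produces free inverse monoids.

\begin{Prop}\label{prop:free}
If there is an obstruction, then some element of $\sigma^{-1}(1)$ generates a free inverse monoid of rank one.
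\end{Prop}
\begin{proof}
We shall find a word $w$ labelling a closed path in $Y$, so that $\sigma(w)=1$, with the following property. For every $n\geq 1$ there is a closed graph $Z_n$ with distinct vertices $z_0,\dots,z_n$ such that
\begin{equation}\label{eq:chain}
z_{i-1}\cdot w=z_i\quad(1\leq i\leq n),\qquad z_0\cdot w^{-1}\text{ and }z_n\cdot w\text{ are undefined.}
\end{equation}
This will suffice. By \cite{Munn}, an element of the free inverse monoid of rank one is determined by the exponent sum $k$ of a representing word, together with the least and greatest exponent sums $-i$ and $j$ of its prefixes. When $w$ is substituted for the generator, this element acts on $\{z_0,\dots,z_n\}$ by $z_l\mapsto z_{l+k}$, with domain given by $i\leq l\leq n-j$. For large $n$ this partial map determines $i$, $j$ and $k$.

For type (a), with edge $u\xrightarrow{x}v$, let $q$ label a path from $v$ to $u$ in $A$ and put $w=qx$. Form $Z_n$ from copies $A^0,\dots,A^n$ of $A$ by adding bridges $u^{i-1}\xrightarrow{x}v^i$. The vertices $z_i=v^i$ satisfy \eqref{eq:chain}, since $v^0\cdot x^{-1}$ and $u^n\cdot x$ are undefined.

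For type (b), write $A\cap C=\Delta\sqcup\Delta'$ as in the previous proof, and choose vertices $y\in\Delta$ and $y'\in\Delta'$. Let $p$ label a path from $y$ to $y'$ in $A$, let $q$ label a path from $y'$ to $y$ in $C$, and put $w=pq$. Since $\Delta$ and $\Delta'$ are disjoint, we may glue copies of $A$ and $C$ to form
\[
Z_n=A^1\cup_{\Delta'}C^1\cup_\Delta A^2\cup_{\Delta'}C^2\cup_\Delta\cdots\cup_\Delta A^n\cup_{\Delta'}C^n .
\]
Let $z_0$ be the copy of $y$ in $A^1$, and for $i\geq1$ let $z_i$ be its copy in $C^i$. Then $z_{i-1}\cdot w=z_i$. In $Y$, the first edge outside $\Delta$ on the path labelled $p$ from $y$ does not lie in $C$, because $\Delta$ is a component of $A\cap C$. Nothing has been glued to the copy of $\Delta$ in $C^n$, so $z_n\cdot p$ is undefined. Symmetrically $z_0\cdot q^{-1}$ is undefined, and \eqref{eq:chain} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
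If (1) holds, then (2) holds with $F=\{1\}$, and (3) holds because $R_1$ embeds in $G$ and $\sigma^{-1}(1)$ consists of idempotents. Propositions~\ref{prop:free} and~\ref{prop:noobstruction} show that (3) implies (1).

Assume (2). If $R_1$ is infinite, then (1) follows from Lemma~\ref{lem:cancel} and Propositions~\ref{prop:fibres} and~\ref{prop:noobstruction}. If $R_1$ is finite then, being right cancellative, it is a group. Every prefix of a relator is then a unit, and hence so is every letter occurring in a relator. Thus $S$ is the free product of a group and a free inverse monoid, as noted in \cite[Section 2]{GK}. Both factors are $F$-inverse, and a free product of $F$-inverse monoids is $F$-inverse \cite[Lemma 4.14]{KS}. So (1) holds in this case too.
\end{proof}

The following examples show that conditions (2) and (3) cannot be relaxed in the most obvious ways.

\begin{Ex}[bounding the cardinality of fibres is not enough]\label{ex:twotoone}
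Let $S=\Inv\langle t,z\mid z^2=1,\ tzt^{-1}=1\rangle$, so that $G=\Z$. Here $tt^{-1}=1$ and $tz=t$, so every element has the form $t^{-m}z^\epsilon t^n$ with $m,n\in\N$ and $\epsilon\in\{0,1\}$. The $\mathcal R$-class of this element determines $m$, as one sees in the bicyclic quotient obtained by putting $z=1$. Its image in $G$ is $n-m$. Hence $\sigma$ is at most two-to-one on every $\mathcal R$-class, and every element of $\sigma^{-1}(1)$ has idempotent square.

However, $S$ acts on $\N\times\{0,1\}$, with $t$ adding $1$ to the first coordinate and $z$ acting as the transposition of $(0,0)$ and $(0,1)$. So $z\in\sigma^{-1}(1)$ is not idempotent, and $S$ is not $E$-unitary.
\end{Ex}

\begin{Ex}[the right units alone are not enough]
Let $S=\Inv\langle t,z\mid tzt^{-1}=1\rangle$. Again $G=\Z$ and $tz=t$. Now $R_1=\{t^n\mid n\in\N\}$ is cancellative, and $\sigma$ embeds it isometrically in $G$. But $S$ maps onto the monoid of Example~\ref{ex:twotoone}, so $z$ is not idempotent and $S$ is not $E$-unitary.
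\end{Ex}

\section{Distortion and the $F$-inverse property}\label{sec:Finverse}

We now prove the main theorem. The remaining ingredient is the following result of Kambites and Szak\'acs.

\begin{Prop}[{\cite[Proposition 4.8]{KS}}]\label{prop:directed}
In an $E$-unitary special inverse monoid, any two elements of the same $\sigma$-class have a common upper bound.
\end{Prop}

\begin{Thm}\label{thm:main}
Let $S$ be any quasi-countable special inverse monoid.
\begin{enumerate}
\item $S$ has uniformly bounded group distortion if and only if it is $F$-inverse.
\item $S$ has locally bounded group distortion if and only if every intersection of a $\sigma$-class with a $\mathcal D$-class has an upper bound in $S$. In this case $S$ is $E$-unitary.
\end{enumerate}
\end{Thm}
\begin{proof}
A set with an upper bound is finitely dominated, so Lemma~\ref{lem:dominated} gives the `if' direction of both parts. (For (1) this direction is already contained in \cite[Theorem 4.7]{KS}.)

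Conversely, suppose that the distortion is locally or uniformly bounded. Then $S$ has bounded fibres, so it is $E$-unitary by Theorem~\ref{thm:rigid}. Let $T$ be a nonempty subset of a $\sigma$-class which is dominated by a finite set $F$. After discarding those elements of $F$ which lie above no element of $T$, we may assume that $F$ lies in the same $\sigma$-class. By Proposition~\ref{prop:directed} and induction, $F$ has an upper bound. This is also an upper bound for $T$, and it lies in the same $\sigma$-class. Both `only if' directions now follow from Lemma~\ref{lem:dominated}.
\end{proof}

For quasi-countable special inverse monoids we therefore have
\[
F\text{-inverse}\iff\text{uniformly bounded}\implies\text{locally bounded}\implies E\text{-unitary}.
\]
The last implication cannot be reversed, even for one-relator monoids, by \cite[Theorem 4.6]{KS}. We show that the same is true of the middle one, so that uniformity cannot be dropped from Theorem~\ref{thm:main}(1).

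\begin{Thm}\label{thm:local}
The monoid $S=\Inv\langle a,b\mid bab^{-1}a^{-2}=1\rangle$ has locally bounded group distortion, but is not $F$-inverse.
\end{Thm}
\begin{proof}
A one-relator special inverse monoid with cyclically reduced relator is $E$-unitary \cite[Theorem 4.1]{IMM}, so we may view the Sch\"utzenberger graphs of $S$ inside $\Gamma(G)$. Here $G$ is the Baumslag--Solitar group $\Z[\frac12]\rtimes\Z$, and $\Gamma(G)$ has edges
\[
(y,m)\xrightarrow{a}(y+2^m,m),\qquad (y,m)\xrightarrow{b}(y,m+1).
\]
We call $m$ the \emph{height} of $(y,m)$. A subgraph is closed exactly when it contains the $a$-edge and the $b$-edge leaving each of its vertices. Hence closed subgraphs are induced, the cone at $(y,m)$ has vertex set $(y+2^m\N)\times(m+\N)$, and $\Sg(w)$ is isomorphic to the union of the cones at the vertices of any path labelled $w$.

Let $A$ be such a union. Heights in $A$ are bounded below, and after translating we may assume that $(0,0)$ is a vertex of $A$ of least height. Since $A$ is connected, the first coordinates of its vertices are then integers. They are bounded below, as there are finitely many cones. So the vertex set of $A$ is the union of $\N\times\N$ and finitely many rays $\{y\}\times(h_y+\N)$ with $y<0$. Let $h\geq0$ be an upper bound for the numbers $h_y$.

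Fix $k$, and let $v=(y,m)$ and $v'=(y',m')$ be vertices of $A$ with $d_G(v,v')\leq k$ and $y\leq y'$. Then $|m-m'|\leq k$, and $y'-y=2^{m-k}j$ for an integer $j$ with $0\leq j\leq k4^k$. If $m\geq h+k$, then $b^{-k}a^jb^{m'-m+k}$ labels a path from $v$ to $v'$ in $A$. If $m<h+k$ and $y\geq0$, then $b^{-m}a^{y'-y}b^{m'}$ does so. The lengths of these words are bounded in terms of $h$ and $k$, and only finitely many pairs $(v,v')$ are covered by neither case. Thus the distance from $v$ to $v'$ in $A$ is bounded in terms of $A$ and $k$, and the distortion is locally bounded.

On the other hand, the word $w_n=a^nb^{-1}aba^{-n}$ labels a path from $(0,1)$ to $(1,1)$. In the union of the cones along this path, all heights are non-negative, and the vertices of height $0$ are the $(y,0)$ with $y\in 2n+\N$. Any path from $(0,1)$ to $(1,1)$ in this graph changes the parity of the first coordinate, so it visits one of these vertices. As balls in $G$ are finite, it follows that $l_S(w_n)\to\infty$. But all the $w_n$ lie in one $\sigma$-class, which therefore has no greatest element.
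\end{proof}

The results of Section~\ref{sec:Eunitary} also give a test for the $F$-inverse property which does not presuppose that the monoid is $E$-unitary. Following \cite{KS}, we call a cancellative monoid \emph{right reversible} if any two of its principal right ideals meet.

\begin{Cor}\label{cor:ore}
Suppose that every generator of the special inverse monoid $S$ is a right unit, and that $R_1$ is cancellative and right reversible. Then $S$ is $F$-inverse.
\end{Cor}
\begin{proof}
A closed subgraph contains every edge which has its label in $X$ and starts in the subgraph, so there is no obstruction of type (a). Any two nonempty closed subgraphs of $\Sg(1)$ contain principal right ideals of $R_1$ and hence meet, so there is none of type (b). By Proposition~\ref{prop:noobstruction}, $S$ is $E$-unitary. Finally, an $E$-unitary special inverse monoid with right reversible prefix monoid is $F$-inverse \cite[Proposition 4.15]{KS}.
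\end{proof}

\section{Recursive bounds on distortion}\label{sec:recursive}

In this section all monoids are finitely presented and carry word metrics. As in \cite[Section~5]{KS}, $S$ has \emph{recursively bounded group distortion} if there is a recursive function $\phi$ with $l_S(s)\leq\phi(l_G(\sigma(s)))$ for all $s\in S$. We may take $\phi$ to be non-decreasing. The monoid is \emph{effectively $F$-inverse} if it is $F$-inverse and, from any word, one can compute a word for the greatest element of its $\sigma$-class. The main theorem has the following effective form.

\begin{Thm}\label{thm:effective}
Let $S$ be a finitely presented special inverse monoid whose maximal group image has decidable word problem. Then $S$ has recursively bounded group distortion if and only if it is effectively $F$-inverse.
\end{Thm}
\begin{proof}
The `if' direction is \cite[Proposition 5.4]{KS}. Conversely, let $\phi$ be a recursive bound. By Theorem~\ref{thm:main}, $S$ is $F$-inverse. Given a word $w$, let $m$ be the greatest element of its $\sigma$-class. Some word of length at most $\phi(|w|)$ labels a path from $mm^{-1}$ to $m$ in $\Sg(m)$. This word represents an element above $m$, and hence $m$ itself.

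List the words of length at most $\phi(|w|)$ which equal $w$ in $G$. A word on the list represents $m$ if and only if it lies above all the others in $S$. The relation $\leq$ on words is recursively enumerable, so a search will find such a word.
\end{proof}

It is asked in \cite[Question 5.12]{KS} whether a finitely presented $F$-inverse monoid whose group image has decidable word problem must be effectively $F$-inverse, and whether this holds at least for special monoids. The answer to both parts is no. As in \cite[Example 5.2]{KS}, the source of distortion is a theorem of Bridson \cite[Theorem 1.2]{Bridson}: \emph{there is a right-angled Artin group $H$ with a finitely presented subgroup $A$ whose membership problem is undecidable}. We fix such $H$ and $A$ for the rest of the paper. The device of a stable letter which is only right invertible comes from Gray's construction \cite{Gray}.

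\begin{Thm}\label{thm:noneffective}
There is a finitely presented special $F$-inverse monoid $S$ such that
\begin{enumerate}
\item $S$ does not have recursively bounded group distortion, and is not effectively $F$-inverse;
\item both $S$ and its maximal group image $G$ have decidable word problem; and
\item membership of the prefix monoid in $G$ is undecidable.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $\theta\colon B\to A$ be an isomorphism from a new copy $B$ of $A$, and put $U=H*B$. Choose finite generating sets $X_B$ of $B$ and $X_H\supseteq\theta(X_B)$ of $H$. Let $S$ be the special inverse monoid generated by $X=X_H\cup X_B\cup\{t\}$, whose relators are those of a finite group presentation of $U$ on $X_H\cup X_B$, together with
\[
xx^{-1},\ x^{-1}x\quad(x\in X_H\cup X_B),\qquad tt^{-1},\qquad tbt^{-1}\theta(b)^{-1}\quad(b\in X_B).
\]
Then $G$ is the HNN extension of $U$ in which $tbt^{-1}=\theta(b)$ for $b\in B$. Eliminating the generators $X_B$ shows that $G=H*\langle t\rangle$. So $G$ has decidable word problem, and membership of $H$ in $G$ is decidable. Since $U$ embeds in $G$, we may regard it as a group of units of $S$. The prefix monoid $P$ is generated by $U$ and $t$.

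We first check that $S$ is $F$-inverse. For $b\in X_B$, the last relator shows that the right units $tb$ and $\theta(b)t$ are equal. It follows that in $S$ we have
\begin{equation}\label{eq:slide}
tb=\theta(b)t\quad\text{and}\quad t^{-1}\theta(b)=bt^{-1}\qquad\text{for all }b\in B.
\end{equation}
Hence $tbt^{-1}=\theta(b)$ and $t^{-1}\theta(b)t\leq b$. Every element of $S$ is a product $u_0t^{\epsilon_1}u_1\cdots t^{\epsilon_n}u_n$ with $u_i\in U$ and $\epsilon_i=\pm1$, and so it lies below such a product which is reduced in the sense of Britton's lemma. A reduced product can be brought to the normal form for HNN extensions \cite[Section IV.2]{LS} using only \eqref{eq:slide} and multiplication in $U$. Therefore all reduced products with a given image in $G$ are equal in $S$, and they represent the greatest element of their $\sigma$-class.

To prove (1), write $p\in P$ as $u_0tu_1\cdots tu_n$. By Britton's lemma, $p$ determines $u_0$ up to right multiplication by an element of $A$. So we may define $\rho(p)$ to be the image of $u_0$ under the retraction $U\to B$ which kills $H$. For $x\in X$ we have $\rho(px)=\rho(p)$, unless $n=0$ and $x\in X_B$, in which case $\rho(px)=\rho(p)x$. Applying $\rho$ along a shortest path from $1$ to $b\in B$ in $\Sg(1)$, we see that $b$ has length at most $l_S(b)$ with respect to $X_B$.

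Suppose that $\phi$ is a recursive bound on the distortion, and let $h\in A$ have length at most $k$ with respect to $X_H$. The element $b=\theta^{-1}(h)$ equals $t^{-1}ht$ in $G$, so $l_S(b)\leq\phi(k+2)$. Hence $h$ has length at most $\phi(k+2)$ with respect to $\theta(X_B)$. Since $H$ has decidable word problem, we could then decide membership of $A$ in $H$, a contradiction. Together with Theorem~\ref{thm:effective}, this proves (1).

For (3), let $h\in H$. The element $t^{-1}ht$ has exponent sum zero in $t$, so it lies in $P$ if and only if it lies in $U$. By Britton's lemma this happens if and only if $h\in A$.

It remains to solve the word problem in $S$. We claim that if $\Pi$ is the vertex set of a connected subgraph of $\Gamma(G)$ and $g\in\Pi$, then
\begin{equation}\label{eq:test}
gt^{-1}\in\Pi P\iff gt^{-1}\in\Pi H .
\end{equation}
One direction holds because $H\subseteq P$. For the other, consider the Bass--Serre tree of the HNN extension, which has an edge $kA$ directed from $kU$ to $ktU$ for each coset $kA$ in $G$. Paths in $\Gamma(G)$ project to this tree, with the edge $k\xrightarrow{t}kt$ going to $kA$ and the edges labelled by generators of $U$ being collapsed. Suppose $g=kpt$ with $k\in\Pi$ and $p\in P$. Then there is a directed path in the tree from $kU$ to $gU$ whose last edge is $gt^{-1}A$. A directed path does not backtrack, so every path from $kU$ to $gU$ crosses this edge. Applying this to the projection of a path from $k$ to $g$ within $\Pi$, we find that $\Pi$ meets $gt^{-1}A$. Since $A\subseteq H$, this proves \eqref{eq:test}.

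Given words $u$ and $w$, it is enough to decide whether $u\geq w$ in $S$. Let $\Pi$ be the vertex set of the path labelled $w$ from $1$. All generators are right units, so $\Sg(w)$ is the subgraph of $\Gamma(G)$ induced on $\Pi P$. Thus $u\geq w$ if and only if $u=w$ in $G$ and the vertices $1=g_0,g_1,\dots,g_n$ of the path labelled $u$ all lie in $\Pi P$.

We test these vertices in turn. Suppose that $g_0,\dots,g_i$ lie in $\Pi P$. Adding them to $\Pi$ keeps $\Pi$ finite and connected, and does not change $\Pi P$. If the next letter of $u$ is not $t^{-1}$, then $g_{i+1}\in\Pi P$ automatically. If it is $t^{-1}$, then \eqref{eq:test} reduces the question to finitely many tests of membership in $H$. This completes the proof of (2).
\end{proof}

For the $E$-unitary special inverse monoids considered in \cite[Theorem 5.7]{KS}, a recursive bound on distortion makes the word problem Turing equivalent to membership of the prefix monoid. Parts (2) and (3) show that a uniform bound would not suffice there.

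Two further questions are posed in \cite{KS}. Question 5.10 asks whether a finitely presented $E$-unitary special inverse monoid has decidable word problem when its prefix monoid is right reversible and its group image has decidable word problem. Question 5.11 asks whether a right reversible cancellative monoid $P$ has decidable membership in its group of quotients $PP^{-1}$ when that group has decidable word problem. Corollary~\ref{cor:ore} yields a counterexample to both.

\begin{Thm}
There is a finitely presented special $F$-inverse monoid $S$ whose prefix monoid $P$ is right reversible and whose maximal group image $G=PP^{-1}$ has decidable word problem, such that the word problem of $S$ and membership of $P$ in $G$ are both undecidable.
\end{Thm}
\begin{proof}
Choose a finite monoid presentation $\langle Y\mid u_j=1\ (j\in J)\rangle$ of $H$ in which a subset $Y_0\subseteq Y$ generates $A$ as a monoid. For $u\in Y^*$, let $\nu(u)$ be the number of occurrences in $u$ of letters outside $Y_0$. Let $S$ be the special inverse monoid generated by $X=Y\cup\{z\}$ with relators
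\[
xx^{-1}\quad(x\in X),\qquad yzy^{-1}z^{-1}\quad(y\in Y),\qquad u_jz^{-\nu(u_j)}\quad(j\in J).
\]
Then $G=H\times\Z$, with $\sigma(y)=(y,\nu(y))$ and $\sigma(z)=(1,1)$. In $S$ we have $yz=zy$ and $u_j=z^{\nu(u_j)}$. It follows that every prefix of a relator equals a positive word, so $R_1$ is generated by $X$ as a monoid.

The element $z$ is central in $R_1$ and hence cancellable on both sides. So $R_1$ embeds in the monoid of fractions $R_1[z^{-1}]$. There the elements $yz^{-\nu(y)}$ satisfy the defining relations of $H$ and commute with $z$. This gives a morphism $G\to R_1[z^{-1}]$ whose composite with $\sigma|_{R_1}$ is the inclusion. Thus $\sigma$ maps $R_1$ isomorphically onto $P$, and $R_1$ is cancellative.

For every $g\in G$ we have $g\,\sigma(z)^n\in P$ for large $n$, so $G=PP^{-1}$. Taking $g=p^{-1}q$ with $p,q\in P$ shows that $P$ is right reversible. By Corollary~\ref{cor:ore}, $S$ is $F$-inverse.

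We have $P\cap(H\times\{0\})=A\times\{0\}$, so membership of $P$ is undecidable. Finally, let $u\in Y^*$ and put $s=uz^{-\nu(u)}$. If $ss^{-1}=1$, then $(u,0)=\sigma(s)\in P$, so $u$ represents an element of $A$. Conversely, suppose that $u$ is equal in $H$ to a word $v\in Y_0^*$. The right units $u$ and $vz^{\nu(u)}$ have the same image in $G$, so they are equal. Hence $s=v$ and $ss^{-1}=1$. A solution to the word problem in $S$ would therefore decide membership of $A$ in $H$.
\end{proof}

We end with two questions which the arguments above do not settle. The first asks for a quantitative form of Theorem~\ref{thm:rigid}.

\begin{Ques}
Let $S$ be a finitely generated special inverse monoid which is not $E$-unitary. Must there be $\epsilon>0$ and a Sch\"utzenberger graph in which, for all large $n$, the ball of radius $n$ about the idempotent contains two $\sigma$-related vertices at distance at least $\epsilon n$?
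\end{Ques}

The second concerns the number of relators needed in Theorem~\ref{thm:noneffective}.

\begin{Ques}
Is every $F$-inverse one-relator special inverse monoid effectively $F$-inverse?
\end{Ques}

\end{document}
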